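\documentclass[aps,12pt]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,bm}

\def\s{\sigma}
\def\cH{{\cal H}}
\def\bx{{\bf x}}
\def\re{{\rm Re}\,}

\begin{document}
\title{Bound states of any number of particles in the Heisenberg-Peierls chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ reversed spins in the Heisenberg-Peierls chain whose two
couplings have the same sign. We prove that for every $n\ge2$, every
dimerization and every nonzero total momentum, the $n$ particles form a
bound state strictly separated from the continuum. Its energy lies
between two explicit bounds. For large $n$ they give the exact asymptotic
dispersion law, which is that of Bethe's $n$-string with the harmonic mean
of the two couplings. The proofs are analytic and do not require the
dimerized chain to be integrable.
\end{abstract}
\maketitle

\section{Introduction}

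In a magnetic chain reversed spins can bind and travel together. For the
uniform Heisenberg chain, Bethe found that any number of them do so
\cite{bethe}. These bound states, the strings, come out of the exact
solution, and it is natural to ask whether they survive without it. The
question is delicate. An isotropic chain has no easy axis to hold the
reversed spins together, and the binding energy tends to zero both at
small momentum and for a large number of spins. Perturbation theory around
the uniform chain therefore gives no range of couplings that is valid for
all the strings at once.

The simplest lattice distortion that spoils Bethe's solution is the Peierls
dimerization. On a ring with an even number $M$ of sites it gives
\begin{equation}
H=\sum_{x=1}^{M}\left(u+(-1)^x v\right){\bm\s}_x\cdot{\bm\s}_{x+1}.
\label{hp}
\end{equation}
The number $n$ of spins reversed with respect to the fully aligned state
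is conserved, and we call them particles. The momentum $K\in(-\pi,\pi]$
associated with translations by two sites is also conserved.

Abad and Esteve \cite{ae} reduced the two particle spectrum of (\ref{hp})
to a determinant equation, to be solved numerically for each $M$. Earlier,
Bell, Loly and Southern \cite{bls} had treated two particles in the
ferromagnetic chain with a generalized Bethe ansatz, and Medved, Southern
and Lavis \cite{msl} had studied the bound state branches when the spin
length also alternates. Three particles were investigated numerically, with
the recursion method, in \cite{sml}. For $u=0$, exact zero energy states of
two and three particles have been constructed \cite{turner,melendrez}. The
rigorous results that we know on bound states of arbitrarily many particles
concern uniform chains, either isotropic and solved by the Bethe ansatz
\cite{thomas} or with an easy axis \cite{droplet,fs}.

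In this paper we go from two particles to any number, in the whole region
$|v|<|u|$ where the couplings have the same sign. For $u<0$, let $E_n(K)$ be
the lowest excitation energy of $n$ particles with momentum $K$ on the
infinite chain, and let $\Sigma_n(K)$ be the energy at which their
continuum begins. This continuum includes every way of breaking the $n$
particles into smaller bound groups. For $u>0$ the spectrum is simply
reversed. We put
\begin{equation}
\eta=\frac vu,\qquad J_h=\frac{2(u^2-v^2)}{|u|},\qquad
\varepsilon(K;\zeta)=
\frac{2J_h\sin^2(K/2)}{1+\sqrt{\cos^2(K/2)+\zeta^2\sin^2(K/2)}},
\label{defs}
\end{equation}
and we prove two results.

\medskip\noindent{\bf Theorem 1.} {\it Let $|v|<|u|$, $n\ge2$ and $K\neq0$.
Then $E_n(K)<\Sigma_n(K)$. Hence $E_n(K)$ is an isolated eigenvalue of
finite multiplicity, and its eigenfunctions decay exponentially with the
distance between the first and the last particle.}

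\medskip\noindent{\bf Theorem 2.} {\it Let $|v|<|u|$,
$e_n=(4/n)\sin^2(K/4)$ and $\eta_n=|\eta|\min(1,2/\sqrt n)$. For all
$n\ge1$ and all $K$,
\begin{equation}
\frac1n\,\varepsilon(K;\eta_n)\ \le\ E_n(K)\ \le\
J_h\,e_n\left(1+\frac{\eta^2}{1-\eta^2}\,e_n\right).
\label{bounds}
\end{equation}
In particular, uniformly in $K$,}
\begin{equation}
\lim_{n\to\infty}nE_n(K)=\frac{8(u^2-v^2)}{|u|}\,\sin^2\frac K4 .
\label{limit}
\end{equation}

Theorem 1 is proved by induction on $n$, showing that the two groups which
form the threshold attract each other. The framework is borrowed from the
theory of $N$-body Schr\"odinger operators: the HVZ theorem, IMS
localization, Agmon's decay estimate and inductive binding arguments like
Zhislin's \cite{cfks}, together with the slowly decaying trial functions of
weak binding in one dimension \cite{simon}. An HVZ theorem for the uniform
XXZ chain is given in \cite{fs}. The new step is an exact identity of virial
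type for the last particle of a bound group, Eq.~(\ref{virial}). It fixes
the sign of the interaction between two groups without knowing their wave
functions. For Theorem 2 we use a path argument of the kind employed for
Markov chains \cite{ds}, and Bethe's wave function multiplied by a corrector,
as in homogenization theory \cite{blp}.

\section{One particle states}

We first fix the notation for any $n$. Let $P_{x,x+1}$ exchange two
neighboring spins. Since ${\bm\s}_x\cdot{\bm\s}_{x+1}=2P_{x,x+1}-1$,
\begin{equation}
H=uM-{\rm sgn}(u)\,\cH,\qquad \cH=\sum_xJ_x(1-P_{x,x+1}),\qquad
J_x=2|u+(-1)^xv| .
\end{equation}
The bond $(x,x+1)$ is called even or odd as $x$ is, and its coupling is
$J_0$ or $J_1$. With
\begin{equation}
a=\frac{J_0}{J_0+J_1},\qquad b=\frac{J_1}{J_0+J_1},
\end{equation}
we have $a+b=1$, $a-b=\eta$ and $J_h=2bJ_0=2aJ_1$. Thus $J_h$ is the
harmonic mean of $J_0$ and $J_1$. We work with $\cH$ on the infinite chain
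and return to the ring at the end.

A state of the sector $(n,K)$ is a function $\psi$ of the configurations
$\bx=(x_1<\dots<x_n)$ such that $\psi(\bx+2)=e^{iK}\psi(\bx)$, where
$\bx+t$ is the configuration translated by $t$ sites. All sums are taken
modulo the translation by two sites, and
$\|\psi\|^2=\sum_\bx|\psi(\bx)|^2$ must be finite. A {\it move} is an
unordered pair of configurations $\bx,\bx'$ that differ by the jump of one
particle across one bond, and $J$ denotes the coupling of that bond. The
energy is
\begin{equation}
Q(\psi)=\langle\psi,\cH\psi\rangle
=\sum_{\rm moves}J\,|\psi(\bx')-\psi(\bx)|^2 ,
\label{form}
\end{equation}
and $E_n(K)=\inf Q(\psi)/\|\psi\|^2\ge0$. Represented on the
configurations with $x_1\in\{0,1\}$, $\cH$ is a bounded operator that
depends continuously on $K$ in norm. So $E_n$ is continuous and
$2\pi$-periodic.

Let $f$ be real and invariant under the translation by two sites.
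Expanding each term of (\ref{form}) gives
\begin{equation}
Q(f\psi)=\sum_\bx f^2\,\re\big(\bar\psi\,\cH\psi\big)
+\sum_{\rm moves}J\,[f(\bx')-f(\bx)]^2\,\re\big(\bar\psi(\bx)\psi(\bx')\big)
\label{ims}
\end{equation}
whenever the sums converge absolutely, as they do in all our applications.

For $n=1$ the sector has dimension two, and the eigenvalues are the known
$J_0+J_1\pm|J_0+J_1e^{iK}|$. The lower one is
\begin{equation}
E_1(K)=\varepsilon(K;\eta)\ \le\ \varepsilon(K;0)=4J_h\sin^2\frac K4
\ \le\ \frac{J_hK^2}{4},\qquad |K|\le\pi .
\label{one}
\end{equation}
It vanishes only at $K=0$.

\section{States of $n$ particles}

\subsection{The continuum}

For $n\ge2$ we define
\begin{equation}
\Sigma_n(K)=\min_{1\le l<n}\ \min_{K'}\ \big[E_l(K')+E_{n-l}(K-K')\big],
\label{thr}
\end{equation}
and we check that it is the bottom of the essential spectrum.

Consider two groups of $l$ and $n-l$ particles on two independent copies of
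the chain, with total momentum $K$. A Fourier transformation in their
relative translation shows that the infimum of their energy is the inner
minimum in (\ref{thr}). Suppose a function is supported where the second
group lies at least two sites to the right of the first. Then its energy is
the same for the independent groups as for $n$ particles on one chain.

For the optimal $l$, take a finitely supported state of the independent
groups with energy close to $\Sigma_n(K)$, and translate the second group to
the right by larger and larger even distances. The resulting $n$ particle
states have that same energy and tend weakly to zero. So the bottom of the
essential spectrum is at most $\Sigma_n(K)$.

For the converse take $R\ge2$. Let $\vartheta(r)$ be $0$ for $r\le R$,
$\pi/2$ for $r\ge2R$, and linear in between. In terms of the distances
$r_j=x_{j+1}-x_j$ put
\begin{equation}
\chi_l=\sin\vartheta(r_l)\prod_{j<l}\cos\vartheta(r_j)\quad(1\le l<n),
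\qquad \chi_0=\prod_{j<n}\cos\vartheta(r_j).
\label{part}
\end{equation}
Then $\sum_{l\ge0}\chi_l^2=1$, and a move changes each $\chi_l$ by $O(1/R)$.
For $l\ge1$ we have $Q(\chi_l\psi)\ge\Sigma_n\|\chi_l\psi\|^2$, by the
comparison with independent groups. Adding (\ref{ims}) for all the
$\chi_l$ we get
\begin{equation}
Q(\psi)\ge\left(\Sigma_n-C/R^2\right)\|\psi\|^2-\Sigma_n\|\chi_0\psi\|^2 ,
\label{loc}
\end{equation}
with $C$ independent of $R$. Multiplication by $\chi_0$ has finite rank and
$R$ is arbitrary, so there is no essential spectrum below $\Sigma_n$.

In particular $E_n\le\Sigma_n$. Iterating this inequality and using
(\ref{one}),
\begin{equation}
E_{n+1}(K)\le E_n(K),\qquad
E_n(K)\le\Sigma_n(K)\le nE_1(K/n)\le\frac{\pi^2J_h}{4n}.
\label{apriori}
\end{equation}

Any eigenfunction $\psi$ with energy $E<\Sigma_n$ decays exponentially. To
see it, fix $R$ with $\Sigma_n-C/R^2>E$. Let $f=0$ if $x_n-x_1\le2nR$, and
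$f=\exp[\lambda\min(x_n-x_1,N)]$ otherwise. Then $\chi_0f=0$, and for
$0<\lambda\le1$ Eqs.~(\ref{ims}) and (\ref{loc}) give
\[
(\Sigma_n-C/R^2-E)\,\|f\psi\|^2\le C'\lambda^2\|f\psi\|^2+C'',
\]
with $C'$ and $C''$ independent of $N$ and $\lambda$. For small $\lambda$,
therefore, $\|f\psi\|$ stays bounded as $N\to\infty$. Of Theorem 1, only the
strict inequality remains to be proved.

\subsection{Two clusters in contact}

The map
\[
(\Theta\psi)(x_1,\dots,x_l)=\overline{\psi(1-x_l,\dots,1-x_1)}
\]
preserves each sector and the parity of the bonds. It is antiunitary,
commutes with $\cH$ and satisfies $\Theta^2=1$, so every eigenspace contains a
nonzero invariant vector. We call a normalized, $\Theta$-invariant
eigenfunction of $l\ge1$ particles a {\it cluster}.

Write its values as $\psi_y=\psi(\xi,y)$, where $y$ is the position of the
last particle and $\xi$ is the configuration of the others, and let
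$\delta_y=\psi_{y+1}-\psi_y$. For $i=0,1$, let $\sum^{(i)}$ be the sum over
the configurations $(\xi,y)$ with $y\equiv i$ (mod 2). We define
\begin{align}
\rho_i&=\sum\nolimits^{(i)}|\psi_y|^2, &
D_i&=\sum\nolimits^{(i)}|\delta_y|^2,\nonumber\\
s_i&=\sum\nolimits^{(i)}\left(|\psi_{y+1}|^2-|\psi_y|^2\right), &
F_i&=J_i\sum\nolimits^{(i)}\re\bar\psi_y\delta_y=\frac{J_i}2\,(s_i-D_i).
\label{data}
\end{align}
The moves of the last particle contribute to the energy the amount
\begin{equation}
g=J_0D_0+J_1D_1\equiv\tfrac12J_h\gamma ,
\end{equation}
which defines the number $\gamma$.

Let $E$ be the energy of the cluster. If $l=1$, the invariance under
$\Theta$ makes $|\psi|$ constant, so that
\begin{equation}
\rho_0=\rho_1=\tfrac12,\qquad F_i=-\tfrac12J_iD_i\le0,\qquad g=E .
\label{single}
\end{equation}
If $l\ge2$, it makes the contributions of the first and the last particle
to the energy equal. Moreover $g=0$ would make $\psi$ independent of $y$,
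which is impossible for a normalized function. Hence
\begin{equation}
0<\gamma\le E/J_h\qquad(l\ge2).
\label{gamma}
\end{equation}
Finally $D_0\le g/J_0=\gamma b$ and $D_1\le g/J_1=\gamma a$. The triangle
inequality applied to $\psi_y=\psi_{y+1}-\delta_y$ then gives
\begin{equation}
\sqrt{\rho_0}-\sqrt{\rho_1}\le\sqrt{\gamma b},\qquad
\sqrt{\rho_1}-\sqrt{\rho_0}\le\sqrt{\gamma a}.
\label{poinc}
\end{equation}

Now take two clusters $\psi$ and $\psi'$, of $l$ and $n-l$ particles, whose
momenta add up to $K$. Primes will denote the quantities of the second one.
On the $n$ particle configurations we form
\[
\Psi=\psi(x_1,\dots,x_l)\,\psi'(x_{l+1},\dots,x_n),\qquad
f=e^{-\lambda(x_{l+1}-x_l-1)},\quad\lambda>0 .
\]
The sum of $|\Psi|^2$ at a fixed value of $x_{l+1}-x_l$ is at most one, so
$f\Psi$ belongs to the sector $(n,K)$. For the same reason, the last term of
(\ref{ims}) is $O(\lambda)$.

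We have $\cH\Psi=(E+E')\Psi$ except when $x_{l+1}=x_l+1$. There two jumps
across the bond $(x_l,x_l+1)$ are forbidden, one for each cluster. Each of
them adds $J[\Psi(\bx')-\Psi(\bx)]$ to $(\cH\Psi)(\bx)$, where $\Psi(\bx')$
is the value that the product would take after the jump. Multiply by
$\bar\Psi$, take the real part and sum over the configurations with
$x_l\equiv i$. The jump of $x_l$ gives $F_i\rho'_i$ and that of $x_{l+1}$
gives $\rho_iF'_i$. Here we have used $\Theta\psi'=\psi'$ to express the
quantities of the first particle of $\psi'$ through those of its last
particle. Equation (\ref{ims}) becomes
\begin{equation}
Q(f\Psi)-(E+E')\|f\Psi\|^2=W+O(\lambda),\qquad
W=\sum_{i=0,1}\left(F_i\rho'_i+F'_i\rho_i\right).
\label{W}
\end{equation}
Thus $W<0$ implies $E_n(K)<E+E'$.

\subsection{Case $n=2$}

The method is easiest to see for two particles. Choose two one particle
clusters that attain the minimum in (\ref{thr}). By (\ref{single}),
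\[
W=-\tfrac14(E+E')=-\tfrac14\Sigma_2(K).
\]
If $K\neq0$ the two momenta cannot both vanish, so $W<0$ and the pair is
bound.

\subsection{An identity for the last particle}

For larger clusters $\rho_0$ and $\rho_1$ need not be equal, and the signs of
$F_0$ and $F_1$ are not known. We control them with the eigenvalue equation.

Let $l\ge2$, and let $x$ be the last position in $\xi$, so that $y>x$. The
amplitude at contact is $C(\xi)=\psi(\xi,x+1)$, and $c_i$ denotes the sum of
$|C(\xi)|^2$ over the $\xi$ with $x\equiv i$. The sum $s_0+s_1$ is
telescopic in $y$, which gives a first relation,
\begin{equation}
s_0+s_1=-c_0-c_1 .
\label{tele}
\end{equation}

For a second relation we define a state $\tilde\psi$ of the same sector. At
fixed $\xi$,
\[
\tilde\psi_{2j}=\psi_{2j+1},\quad\tilde\psi_{2j+1}=-\psi_{2j}
\quad(2j>x),\qquad\qquad \tilde\psi_{x+1}=0\quad(x\ \text{even}).
\]
The terms $y=2j$ and $y=2j+1$ cancel in $\re\langle\tilde\psi,\psi\rangle$,
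so this quantity is zero. Since $\psi$ is an eigenfunction,
\begin{equation}
0=\re\langle\tilde\psi,\cH\psi\rangle
=\sum_{\rm moves}J\,\re\big(\overline{\Delta\tilde\psi}\,\Delta\psi\big),
\label{zero}
\end{equation}
where $\Delta$ is the increment along the move. There are four classes of
moves.

(i) Moves of $\xi$ that do not change whether the last two particles occupy
the two ends of an even bond. If they occupy them, $\Delta\tilde\psi=0$. If
they do not, the move exists both for $y=2j$ and for $y=2j+1$, and the two
terms cancel.

(ii) The remaining moves of $\xi$. They take an odd $x$ to $x+1$ while
$y=x+2$. Call the new configuration $\xi^+$. Then $\Delta\tilde\psi=C(\xi)$
and $\Delta\psi=C(\xi^+)-C(\xi)-\delta_{x+1}$, and the coupling is $J_1$.

(iii) Moves $y\to y+1$ with $y$ even. Here
$\Delta\tilde\psi=-\psi_y-\psi_{y+1}$, and the total contribution is
$-J_0s_0$.

(iv) Moves $y\to y+1$ with $y$ odd. Here
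$\Delta\tilde\psi=\psi_y+\psi_{y+1}+\delta_{y+1}-\delta_{y-1}$. This also
holds for $y=x+1$ if we read $\delta_x$ as $C(\xi)$. The part
$\psi_y+\psi_{y+1}$ contributes $J_1s_1$.

Collecting the terms of (\ref{zero}) we obtain
\begin{equation}
J_0s_0-J_1s_1=J_1\,(Y-c_1),
\label{virial}
\end{equation}
where, with the same reading of $\delta_x$,
\[
Y=\sum\nolimits^{(1)}\re\,\bar\delta_y\,(\delta_{y+1}-\delta_{y-1})
+\sum_{\xi:\ x\ {\rm odd}}\re\,\overline{C(\xi)}\,
\big[C(\xi^+)-\delta_{x+1}\big].
\]
The eigenvalue and the kinetic energy of the inner particles have dropped
out, and for this reason the estimates below do not depend on the size of
the cluster.

Call the variables $\delta_y$ (with $y>x$) and $C(\xi)$ even or odd
according to the parity of $y$ and of $x$, respectively. Each product in $Y$
contains one even and one odd variable, and each variable appears in at most
two products. By the Cauchy-Schwarz inequality,
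\begin{equation}
|Y|\le2\sqrt{(c_0+D_0)(c_1+D_1)} .
\label{Y}
\end{equation}

\subsection{Estimate of the contact term}

Each half of $W$ has the form $pF_0+qF_1$, with weights supplied by the other
cluster. Accordingly, let $p,q\ge0$ with $p+q=1$, and assume that for some
$0\le\gamma'<5/8$
\begin{equation}
\sqrt p-\sqrt q\le\sqrt{\gamma'b},\qquad \sqrt q-\sqrt p\le\sqrt{\gamma'a}.
\label{pq}
\end{equation}
We shall show that every cluster with $l\ge2$ satisfies
\begin{equation}
2(pF_0+qF_1)\le-m(\gamma')\,g,\qquad
m(\gamma')=\begin{cases}
1/21, & 0\le\gamma'\le1/4,\\
1/700, & 1/4<\gamma'\le3/8,\\
-\frac65\left(\gamma'-\frac38\right), & 3/8<\gamma'<5/8 .
\end{cases}
\label{flux}
\end{equation}

Let $k=a-q=p-b$. Shifting the chain by one site exchanges the labels $0$ and
$1$, and so $a$ with $b$ and $p$ with $q$. This leaves (\ref{pq}) and
(\ref{flux}) unchanged and reverses the sign of $k$. Equations
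(\ref{tele}), (\ref{virial}) and (\ref{Y}) hold for any eigenfunction and any
positive $J_0,J_1$, so we may assume $k\ge0$.

Since $bJ_0=aJ_1$, we have
$pJ_0s_0+qJ_1s_1=k(J_0s_0-J_1s_1)+aJ_1(s_0+s_1)$. Using (\ref{data}),
(\ref{tele}) and (\ref{virial}) we find, for any number $m$,
\begin{equation}
\frac{2(pF_0+qF_1)+mg}{J_1}=kY-ac_0-(a+k)c_1-w_0D_0-w_1D_1 ,
\label{master}
\end{equation}
where $w_0=(p-m)a/b$ and $w_1=q-m$. By (\ref{Y}), the right side is not
positive if $w_0,w_1\ge0$ and
\begin{equation}
k^2\le\min(a,w_0)\,\min(a+k,w_1).
\label{det}
\end{equation}

All this holds as soon as
\begin{equation}
m\le\tfrac12\min(p,q)\qquad\text{and}\qquad m\le q-k^2/a .
\label{adm}
\end{equation}
Indeed, the first condition gives $w_0,w_1\ge0$. If $m\le k$, then
$p-m\ge b$ and $w_0\ge a$. In this case (\ref{det}) follows from
$k\le a$ and from $aw_1\ge k^2$, which is the second condition. If $m>k$, we
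use $p\ge b$ and $a\ge q$. The two minima in (\ref{det}) are then at least
$a/2$ and $q/2$, and $aq/4\ge q^2/4\ge m^2>k^2$.

It remains to check (\ref{adm}) for $m=m(\gamma')$. From (\ref{pq}) we have
$(\sqrt p-\sqrt q)^2\le\gamma'$, and so
\begin{equation}
\min(p,q)\ge pq\ge\tfrac14(1-\gamma')^2 .
\label{minpq}
\end{equation}
The right side is at least $9/64$ in the first range of $\gamma'$ and
$25/256$ in the second, while $m<0$ in the third. This proves the first
condition.

For the second condition put $\kappa=k/q$. Then $a=q(1+\kappa)$ and
\[
q-\frac{k^2}a=q\,h(\kappa),\qquad h(\kappa)=1-\frac{\kappa^2}{1+\kappa},
\]
and $h$ is decreasing. We claim that
\begin{equation}
\kappa\le\frac1{1-\gamma'} .
\label{kappa}
\end{equation}
If $p\le q$ this follows from $k\le p$. If $p>q$, let $t=\sqrt{p/q}$. By
(\ref{pq}), $\kappa=t^2-b/q\le t^2-(t-1)^2/\gamma'$, and the maximum of the
last expression over $t$ is $1/(1-\gamma')$. We now treat the three ranges.

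(a) If $\gamma'\le1/4$, then $h(\kappa)\ge h(4/3)=5/21$. Also
$\sqrt p-\sqrt q\le\sqrt{\gamma'b}\le\sqrt p/2$, so $q\ge1/5$. Hence
$qh\ge1/21$.

(b) If $\gamma'\le3/8$, then $h(\kappa)\ge h(8/5)=1/65$. With
(\ref{minpq}), $qh\ge25/(256\cdot65)>1/700$.

(c) If $3/8<\gamma'<5/8$, there is nothing to prove unless $h(\kappa)<0$.
In that case we use $q\le1/(1+\kappa)$, which follows from $a\le1$:
\[
-qh(\kappa)\le\frac{\kappa^2-\kappa-1}{(1+\kappa)^2}
\le\frac{3\gamma'-1-\gamma'^2}{(2-\gamma')^2}
\le\frac{(9/4)(\gamma'-3/8)}{(11/8)^2}
\le\frac65\left(\gamma'-\frac38\right).
\]
The second inequality comes from (\ref{kappa}), because the function of
$\kappa$ has the positive derivative $(3\kappa+1)/(1+\kappa)^3$. The third
comes from
$3\gamma'-1-\gamma'^2=\frac94(\gamma'-\frac38)-(\gamma'-\frac38)^2-\frac1{64}$.
This completes the proof of (\ref{flux}).

\subsection{General case}

Let $n\ge3$ and $K\ne0$, and assume Theorem 1 for fewer than $n$ particles.
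Take a splitting that attains the minimum in (\ref{thr}).

We may assume that no group of two or more particles has momentum zero. If
one has, the other group carries momentum $K$, and (\ref{apriori}) gives
$\Sigma_n(K)\ge E_{n-1}(K)=E_{n-1}(K)+E_1(0)$. We then use instead the
splitting into $n-1$ particles with momentum $K$ and one particle at rest.

By the induction hypothesis, the lowest energy of each group is now an
eigenvalue. So there are clusters $\psi$ and $\psi'$ with
$E+E'=\Sigma_n(K)$, and we must show that $W<0$. Note that $W$ is symmetric
in the two clusters.

Suppose first that one of them, say $\psi'$, is a single particle. By
(\ref{single}), $\sum_iF'_i\rho_i\le0$ and $\rho'_0=\rho'_1=1/2$. These
weights satisfy (\ref{pq}) with zero on the right sides, so (\ref{flux})
gives $2W\le-g/21<0$.

Suppose next that both have at least two particles. Then $n\ge4$, and
(\ref{gamma}) and (\ref{apriori}) give
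\begin{equation}
\gamma>0,\qquad\gamma'>0,\qquad
\gamma+\gamma'\le\frac{\Sigma_n(K)}{J_h}\le\frac{\pi^2}{16}<\frac58 .
\label{sum}
\end{equation}
Thanks to (\ref{poinc}), we can apply (\ref{flux}) to each cluster with the
weights of the other:
\[
2W\le-\tfrac12J_h\,\big[\gamma\,m(\gamma')+\gamma'\,m(\gamma)\big].
\]
If $\gamma,\gamma'\le3/8$, both terms of the bracket are positive. Otherwise
we may assume $\gamma>3/8$, and then $\gamma'<5/8-\gamma<1/4$. The bracket
is at least
\begin{align*}
\frac\gamma{21}-\frac65\left(\frac58-\gamma\right)\left(\gamma-\frac38\right)
&=\gamma\left[\frac1{21}-\frac65\left(1-\gamma-\frac{15}{64\gamma}\right)\right]\\
&\ge\gamma\left[\frac1{21}-\frac65\left(1-\frac{\sqrt{15}}4\right)\right]
>\gamma\left[\frac1{21}-\frac1{25}\right]>0,
\end{align*}
where we have used $\sqrt{15}/4>29/30$.

In every case $W<0$, and (\ref{W}) gives $E_n(K)<\Sigma_n(K)$. Theorem 1 is
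proved.

\section{Energy of the bound states}

We turn to Theorem 2. At $K=0$ the three members of (\ref{bounds}) vanish,
by (\ref{apriori}), so we take $K\ne0$.

\subsection{Lower bound}

Let $\psi$ be a normalized eigenfunction with energy $E_n(K)$. We join $\bx$
to $\bx+1$ by $n$ moves, advancing first the last particle, then the previous
one, and so on. None of these jumps is blocked. Every move belongs to exactly
one such path: to find its origin, start before the jump and bring back by
one site all the particles to the right of the one that jumps.

Since $1/J_x=[1-\eta(-1)^x]/J_h$, the sum of $1/J$ along the path is
$n[1-\eta\mu(\bx)]/J_h$, where
\[
\mu(\bx)=\frac1n\sum_{j=1}^n(-1)^{x_j}.
\]
The Cauchy-Schwarz inequality on each path gives
\begin{equation}
Q(\psi)\ge\sum_\bx\frac{J_h}{n[1-\eta\mu(\bx)]}\,|\psi(\bx+1)-\psi(\bx)|^2 .
\end{equation}
We have $\mu(\bx+1)=-\mu(\bx)$. On the translates of a given configuration,
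the right side is therefore the energy of one particle in a chain with
harmonic mean $J_h/n$ and dimerization $\eta\mu(\bx)$. The function
$\varepsilon(K;\zeta)$ is decreasing and convex in $\zeta^2$. From (\ref{one})
and Jensen's inequality,
\begin{equation}
E_n(K)\ge\frac1n\big\langle\varepsilon(K;\eta\mu)\big\rangle
\ge\frac1n\,\varepsilon\big(K;|\eta|\langle\mu^2\rangle^{1/2}\big),
\label{jensen}
\end{equation}
where the averages are taken in the state $\psi$. As $\mu^2\le1$, it is enough
to prove $\langle\mu^2\rangle\le4/n$ for $n\ge5$.

Divide the chain into dimers along the bonds with the larger coupling
$J_{\max}\ge J_h$, and let $N_s$ be the number of dimers in the singlet state.
Then $\cH\ge2J_{\max}N_s$, and (\ref{apriori}) gives
$\langle N_s\rangle\le\pi^2/(8n)<1/2$.

Now fix the number of particles in each dimer. The $\ell\le n$ singly
occupied dimers are two level systems. We describe them by Pauli matrices
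${\bm\tau}_j$, with $\tau^z_j$ giving the parity of the occupied site and
$\tau^x_j$ exchanging the two sites. Then $n\mu=\sum_j\tau_j^z$ and
$\sum_j\tau^x_j=\ell-2N_s$. From $(\sum_j{\bm\tau}_j)^2\le\ell(\ell+2)$ we get
the operator inequality
\[
n^2\mu^2\le\ell(\ell+2)-(\ell-2N_s)^2\le n(2+4N_s).
\]
Hence $\langle\mu^2\rangle\le4/n$, and (\ref{jensen}) gives the lower bound in
(\ref{bounds}).

\subsection{Upper bound}

Here we number the particles from the right, $y_t=x_{n+1-t}$. Let
\[
d=\frac{e^{iK/2}-1}n,\qquad\omega_t=1+td,\qquad z_t=\frac{\omega_t}{\omega_{t-1}},
\]
so that $n|d|^2=e_n$. Bethe's string is
\begin{equation}
\phi=\prod_{t=1}^nz_t^{y_t}=e^{iKy_n/2}\prod_{t=1}^{n-1}\omega_t^{\,y_t-y_{t+1}} .
\end{equation}
The $\omega_t$ lie on the chord from $1$ to $e^{iK/2}$, whose distance to the
origin is $\cos(K/4)\ge1/\sqrt2$. So $1/2\le|\omega_t|^2<1$ for $0<t<n$, and
$\phi$ belongs to the sector $(n,K)$. We normalize it and regard $|\phi|^2$ as
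a probability. The distances $y_t-y_{t+1}\ge1$ are then independent geometric
variables of ratios $|\omega_t|^2$. The parity of $y_n$ is uniform and
independent of them.

With $\theta_t=(-1)^{y_t}$, our trial state is
\begin{equation}
\psi=(1+G)\,\phi,\qquad G=\sum_{t=1}^n\beta_t\theta_t,\qquad
\beta_t=\eta\,\frac{z_t-1}{z_t+1}=\frac{\eta d}{\omega_t+\omega_{t-1}} .
\end{equation}
Any function that is odd under the change of sign of all the $\theta_t$ has
zero mean. In particular $\|\psi\|^2=1+\langle|G|^2\rangle\ge1$.

Put $G_t=G-\beta_t\theta_t$ and $\bar J=J_h/(1-\eta^2)$. For the jump of
particle $t$ to the right,
\[
\Delta\psi=(z_t-1)(1-\eta\theta_t+G_t)\,\phi,\qquad J=\bar J(1+\eta\theta_t).
\]
This jump is allowed with probability $|\omega_{t-1}|^2$, and
$|\omega_{t-1}|^2|z_t-1|^2=|d|^2$. Let $\langle\cdot\rangle_t$ be the mean
conditioned on its being allowed. The condition involves only one distance,
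so odd functions still have zero mean, and
\begin{equation}
Q(\psi)=|d|^2\bar J\sum_{t=1}^n\big\langle(1+\eta\theta_t)\,
|1-\eta\theta_t+G_t|^2\big\rangle_t
=|d|^2\sum_{t=1}^n\left(J_h+\bar J\langle|G_t|^2\rangle_t\right).
\label{Qtrial}
\end{equation}
With or without the condition, the mean of $(-1)^{y_j-y_{j+1}}$ has modulus
$(1-|\omega_j|^2)/(1+|\omega_j|^2)\le1/3$. By independence,
$|\langle\theta_j\theta_{j'}\rangle_t|\le3^{-|j-j'|}$. Also
$|\beta_j|^2\le\eta^2|d|^2/2$, since $(\omega_j+\omega_{j-1})/2$ lies on the
chord. Therefore
\[
\langle|G_t|^2\rangle_t\le\sum_{j,j'}3^{-|j-j'|}|\beta_j||\beta_{j'}|
\le2\sum_j|\beta_j|^2\le\eta^2e_n .
\]
Substituting in (\ref{Qtrial}) we obtain the upper bound in (\ref{bounds}).

Finally, $\varepsilon(K;\eta_n)\ge\varepsilon(K;0)/(1+\eta_n)$ and
$\varepsilon(K;0)=nJ_he_n$, while $e_n\le2/n$. Both bounds, divided by $J_he_n$,
thus tend to one uniformly in $K$. This gives (\ref{limit}) and proves
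Theorem 2.

\subsection{Finite rings and special cases}

The bound states are also seen on the ring (\ref{hp}). Fix $n\ge2$ and
$K\neq0$, and let $M\to\infty$ through values with $e^{iKM/2}=1$. The lowest
level of $\cH$ in this sector is
\begin{equation}
E_n^{(M)}(K)=E_n(K)+O(M^{-2}).
\label{ring}
\end{equation}
To prove it, view a state of the ring as a function on
$x_1<\dots<x_n<x_1+M$ that is invariant under the relabelling
$(x_1,\dots,x_n)\to(x_2,\dots,x_n,x_1+M)$. For the upper bound, cut the
eigenfunction of Theorem 1 at $x_n-x_1\le M/4$ and add its relabelled copies.
For large $M$ no move connects two copies, and the error due to the cut is
exponentially small. For the lower bound, use (\ref{part}) with the $n$ cyclic
distances and $R=M/(2n)$, so that $\chi_0=0$. Each piece $\chi_l\psi$ becomes
a state of the infinite chain, with the same energy, when the ring is opened
at the corresponding large gap. Then (\ref{ims}) gives
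$E_n^{(M)}\ge E_n-O(M^{-2})$.

For $n=2$, Eq.~(\ref{ring}) and Theorem 1 show, without solving the equation of
\cite{ae}, that the extreme level of that spectrum stays a finite distance
away from the free two particle levels. The same conclusion now holds for
every $n$.

For $v=0$ the two bounds (\ref{bounds}) coincide and give Bethe's energy
$(4|u|/n)[1-\cos(K/2)]$, where $K/2$ is the momentum for translations by one
site. At small momentum, (\ref{bounds}) gives
\[
E_n(K)=\frac{(u^2-v^2)K^2}{2|u|\,n}\,\big[1+O(K^2)\big]
\]
uniformly in $n$, so the effective mass of the bound state is exactly $n$
times that of one particle.

The value $K=0$ has to be excluded in Theorem 1. There
$E_n=\Sigma_n=0$, and a function with $Q(\psi)=0$ is constant and cannot be
normalized. Our arguments do not give the remaining levels for $n\ge3$. Nor do
they cover couplings of opposite sign, $|v|>|u|$, for which (\ref{form}) is
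not positive.

\end{document}
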